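\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Efficient and Strategyproof Sharing with Linear Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of divisible goods, without money, among agents with strictly monotone linear preferences.
With two agents, Pareto efficiency and strategyproofness force a dictatorship \citep{Sch97}.
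With more agents, impossibilities are known only under additional axioms, which leaves open whether every efficient and strategyproof mechanism is \emph{alternately dictatorial}, i.e., hands all goods to a single agent at every profile.
We show that this is not the case.
For two goods and $n\ge 6$ agents, we construct an efficient and strategyproof mechanism that divides the goods between two agents for all but a $6^{-\lfloor (n-1)/5\rfloor}$ fraction of the orderings of the agents' marginal rates of substitution.
The mechanism picks a seller and a buyer from a group of five, using arithmetic modulo five, and lets them trade at the median rate of the group.
Two impossibilities, valid for all numbers of agents and goods, delimit this result.
Under group-strategyproofness, only dictatorships remain.
And if a mechanism serves at most two agents at a time, no group of fewer than five will do.
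\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task of economic design is to divide resources among agents whose preferences are private.
When payments are unavailable, two requirements stand out: no reallocation should benefit some agent at no cost to the others (\emph{efficiency}), and no agent should profit from lying (\emph{strategyproofness}).
A dictatorship meets both.
Since the work of \citet{Hur72}, a long line of research has asked whether anything else does.

For two agents with strictly convex preferences, the answer is no \citep{Zho91}.
With three agents, the report of one agent can decide which of the other two takes everything \citep{SaSo81}.
Such a mechanism has no fixed dictator, but it still never divides anything.
Mechanisms that give everything to one agent at each profile are called \emph{alternately dictatorial}, and \citet{KaOh02} conjectured that efficiency and strategyproofness allow for no others.

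In this paper, we examine the same question for \emph{linear} preferences.
This is the standard model of computational fair division, and it also describes lotteries over indivisible goods with additive values.
Results for strictly convex preferences do not apply to it, but the available evidence points the same way.
\citet{Sch97} proved that two agents admit only dictatorships.
For any number of agents, \citet{Ju04} showed that adding continuity again leaves only dictatorships, and \citet{ChTh23} showed that adding equal treatment of equals leaves nothing.
To the best of our knowledge, the question without extra axioms has remained open:
\begin{quote}
\emph{With strictly monotone linear preferences, is every efficient and strategyproof mechanism alternately dictatorial?}
\end{quote}

Our approach has parallels with ideas that \citet{BGSS24} developed for a public-goods problem, the aggregation of budget proposals.
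They compare a collective distribution with an agent's ideal distribution through \emph{ratios}, and call the alternatives with the smallest ratio \emph{critical} for her.
With two alternatives, their strategyproof rule is a generalized median.
If we read an ideal distribution as a linear valuation and the collective distribution as a price vector, then the critical alternatives of an agent are exactly her best buys.
In these terms, our mechanism aggregates the valuations into a median price and lets agents trade towards their critical goods.
We borrow their proof strategy of leading the agents, one at a time, to a \emph{key profile} on which the axioms are easy to evaluate.

In Section~\ref{sec:imposs}, we use this strategy to show that group-strategyproofness, which is attainable in their setting, forces a dictatorship in ours.
Our main result, in Section~\ref{sec:pentagon}, is that ordinary strategyproofness does not: \emph{the answer to the question above is no}, already for two goods and six agents.

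To see the difficulty, give one good to a seller and the other to a buyer, and offer them a price that neither can influence.
This is strategyproof.
It is inefficient whenever the two could gain from trade but lie on the same side of the price.
We rule out this event by making the identities of the two traders depend on the reports.
Among five agents, a seller and a buyer can be chosen so that nobody has a say in her own role and yet the median agent separates them whenever they could gain from trade.
The selection succeeds for five sixths of the rankings of the five agents, and using several groups makes failure exponentially rare.
We then prove that five is the smallest possible number of potential traders for any mechanism that serves at most two agents at a time.

\section{Related work}\label{sec:related}

The conflict between efficiency and incentives has been studied on many preference domains.

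\paragraph{Strictly convex preferences.}
\citet{Zho91} conjectured that, with many agents, some fixed agent always receives nothing.
\citet{KaOh02} refuted this using alternately dictatorial mechanisms and proposed their own conjecture in its place.
\citet{SeWe03} ruled out minimum consumption guarantees.
\citet{Mom13} ruled out positive consumption for all agents and derived dictatorship from non-bossiness; see \citet{GMS14} for quasilinear preferences and \citet{Ser06} for manipulations by pairs.
\citet{Mom17} established alternate dictatorship when there are at least as many goods as agents, and later took up arbitrary numbers of agents \citep{Mom20}.
Our mechanism is defined only for linear preferences.
It therefore neither contradicts these results nor refutes the conjecture on strictly convex domains.

\paragraph{Linear preferences.}
The results closest to ours are the impossibilities of \citet{Sch97}, \citet{Ju04}, and \citet{ChTh23} mentioned above.
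The positive results we are aware of either give up efficiency \citep[e.g.,][]{CGG13} or restrict the admissible values, for example to two numbers \citep{GPTV23}.
We do neither.

\paragraph{Prices and impartial roles.}
Posted prices are the classical way to make bilateral trade strategyproof \citep{HaRo87}, and letting agents who do not trade set the price goes back at least to \citet{McA92}.
Both approaches forgo some beneficial trades.
The incentive properties of medians are due to \citet{Mou80}.
Our selection of traders is impartial in the sense of \citet{HoMo13}, and it is bossy in the sense of \citet{SaSo81}: an agent can change the bundles of others while keeping her own.

\section{Preliminaries}\label{sec:prelims}

There is a set $N$ of $n\ge2$ agents and one unit of each of $m\ge2$ divisible goods.
A \emph{bundle} is a vector in $[0,1]^m$, and $\one$ denotes the bundle of all goods.
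An \emph{allocation} consists of bundles $(\x_i)_{i\in N}$ that sum to $\one$.
Agent $i$ has a \emph{valuation} $\vv_i\in\mathbb{R}^m_{>0}$ and derives utility $\vv_i\cdot\x_i$.
A \emph{profile} $P$ lists one valuation per agent, and a \emph{mechanism} $f$ maps each profile to an allocation.

We often restrict attention to valuations of the form $(\theta,\frac1{m-1},\dots,\frac1{m-1})$, and then say that the agent has \emph{ratio} $\theta>0$.
For $m=2$, every valuation has this form after scaling.
The \emph{summary} of a bundle is the pair $(a,b)$, where $a$ is its amount of good~$1$ and $b$ is its average amount of the other goods.
At ratio $\theta$, the bundle is worth $\theta a+b$.
We call a summary \emph{high} if $b=0$ or $a=1$, and \emph{low} if $a=0$ or $b=1$.
Any two high summaries are comparable componentwise, and so are any two low summaries.
Only $(0,0)$ and $(1,1)$ are both high and low.

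\subsection{Properties of allocations}

\begin{definition}
An allocation is \emph{efficient} if no other allocation gives every agent at least the same utility and some agent more.
\end{definition}

Following \citet{BGSS24}, we define the \emph{critical goods} of agent $i$ at a vector $\q\in\mathbb{R}^m_{>0}$ as $T_{\q,i}=\argmin_j q_j/v_{i,j}$.
The next lemma is standard.

\begin{lemma}\label{lem:eff}
(a) If, for some $\q$, every agent holds only critical goods, then the allocation is efficient.

(b) If an allocation is efficient and agents $i$ and $k$ have ratios $\theta_i>\theta_k$, then their summaries satisfy $b_i=0$ or $a_k=0$.
\end{lemma}

\begin{proof}
(a) Let $\lambda_i=\min_j q_j/v_{i,j}>0$.
Then $\lambda_i\,\vv_i\cdot\x\le\q\cdot\x$ for every bundle $\x$, with equality if $\x$ contains only critical goods.
So the allocation attains the upper bound $\q\cdot\one$ on the $\lambda$-weighted sum of utilities.

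(b) Otherwise, choose $\rho\in(\theta_k,\theta_i)$ and a good $j\ne1$ of which $i$ holds a positive amount.
For small $\delta>0$, both agents gain if $i$ receives $\delta$ units of good~$1$ from $k$ in return for $(m-1)\rho\delta$ units of good~$j$.
\end{proof}

\subsection{Properties of mechanisms}

A mechanism is efficient if it always returns an efficient allocation.

\begin{definition}
A mechanism is \emph{group-strategyproof} if no set of agents can change their reports so that all of them weakly gain and one strictly gains.
It is \emph{strategyproof} if this holds for all sets of size one.
\end{definition}

\begin{definition}
An agent \emph{shares} at a profile if her bundle is neither $\mathbf 0$ nor $\one$.
A mechanism is \emph{alternately dictatorial} if nobody ever shares, and \emph{dictatorial} if the same agent receives $\one$ at all profiles.
\end{definition}

\begin{lemma}\label{lem:sp}
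Let $f$ be strategyproof, and fix the reports of all agents other than $i$.
\begin{enumerate}
\item[(a)] Whether $i$ receives nothing, shares, or receives everything does not depend on her report.
\item[(b)] Among the summaries that $i$ obtains by reporting ratios, at most one is high and at most one is low.
\item[(c)] Her utility from truthful reporting is continuous in her ratio.
\end{enumerate}
\end{lemma}

\begin{proof}
All values are positive, so no bundle that $i$ can obtain dominates another one; otherwise she would misreport when truthfulness yields the smaller bundle.
The same holds for the summaries obtained by reporting ratios.
This gives (a) and (b).
For (c), her utility at ratio $\theta$ is the maximum of $\theta a+b$ over all obtainable summaries, and $0\le a\le1$.
\end{proof}

\section{Impossibility under group-strategyproofness}\label{sec:imposs}

We first show that the answer to our question is positive if coalitions can manipulate.

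\begin{theorem}\label{thm:gsp}
For all $n,m\ge2$, every efficient and group-strategyproof mechanism is dictatorial.
\end{theorem}

As in the key-profile argument of \citet{BGSS24}, group-strategyproofness enters only through the following fact about pairs of agents.

\begin{observation}\label{obs:pair}
Under a group-strategyproof mechanism, a misreport that leaves the misreporting agent indifferent benefits no other agent.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:gsp}]
Suppose first that an agent $d$ receives everything at some profile.
If $d$ changes her report, she keeps everything by Lemma~\ref{lem:sp}(a).
If another agent changes her report, she still receives nothing, so by Observation~\ref{obs:pair} all agents other than $d$ still receive nothing.
Changing the reports one at a time shows that $d$ is a dictator.
We may thus assume for contradiction that nobody ever receives everything.

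Let $t=1/(3n)$, and let $w_k$ be the utility of agent $k$ when all agents have ratio $t$.
These utilities sum to $1+t$.
Hence there is an agent $r$ with $w_r>3t$, and by assumption there is an agent $i\ne r$ with $w_i>0$.
For $\alpha,\beta\in[t,2t]$, let $P(\alpha,\beta)$ be the profile in which $i$ has ratio $\alpha$, $r$ has ratio $\beta$, and everybody else has ratio $t$.
Let $U_k(\alpha,\beta)$ be the utility of agent $k$ at this profile.

\emph{Step 1: One agent moves.}
Start at $P(t,t)$ and let a single agent $h$ report a ratio above $t$.
Her summary is high by Lemma~\ref{lem:eff}(b).
By Lemma~\ref{lem:sp}(b,c), it is the same for all such reports and is worth $w_h$ at ratio $t$.
So $h$ is indifferent at $P(t,t)$, and no other agent gains.
The utilities of the others still sum to $1+t-w_h$, so none of them changes.
Therefore,
\[
U_r(\alpha,t)=w_r\quad\text{and}\quad U_i(t,\beta)=w_i\qquad\text{for all }\alpha,\beta\in[t,2t].
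\]
Moreover, for $\beta>t$, the summary of $r$ at $P(t,\beta)$ is high and worth $w_r>t$ at ratio $t$, so it equals $(1,w_r-t)$.
Hence $U_r(t,\beta)=w_r-t+\beta$.

\emph{Step 2: Both agents move.}
At $P(\alpha,\beta)$, agent $r$ could report $t$, so $U_r(\alpha,\beta)\ge w_r>\beta$.
Good~$1$ alone is worth only $\beta$ to her, so $b_r>0$.
By Lemma~\ref{lem:eff}(b), no agent with a ratio below $\beta$ holds any of good~$1$.

Fix $\beta\in(t,2t)$.
For $\alpha<\beta$, the summary of $i$ is therefore low, and by Lemma~\ref{lem:sp}(b) it equals $(0,w_i)$, as it does for $\alpha=t$.
For $\alpha>\beta$, agent $i$ has the largest ratio, so her summary is high and independent of $\alpha$.
It is nonzero by Lemma~\ref{lem:sp}(a), so it contains a positive amount of good~$1$.
By Lemma~\ref{lem:sp}(c), both summaries are worth $U_i(\beta,\beta)=w_i$ at ratio $\beta$.

Thus, at $P(\beta,\beta)$, agent $i$ is indifferent about reporting $t$ or $2t$, and neither report benefits another agent.
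At all three profiles $P(t,\beta)$, $P(\beta,\beta)$, and $P(2t,\beta)$, only $i$ and $r$ can hold good~$1$.
The utilities of the agents other than $i$ therefore sum to the value of $\one-\x_i$ at ratio $\beta$, which is $1+\beta-w_i$.
So each of these agents has the same utility at all three profiles.
In particular,
\begin{equation}\label{eq:ur}
U_r(2t,\beta)=U_r(t,\beta)=w_r-t+\beta\qquad\text{for all }\beta\in(t,2t).
\end{equation}

\emph{Step 3: A manipulation.}
Let $t<\beta<\beta'<2t$, and let $(a,b)$ be the summary of $r$ at $P(2t,\beta')$.
Since $i$ holds some of good~$1$ there, $a<1$.
By \eqref{eq:ur},
\[
\beta a+b=w_r-t+\beta'-(\beta'-\beta)a>w_r-t+\beta=U_r(2t,\beta).
\]
So $r$ gains at $P(2t,\beta)$ by reporting $\beta'$, a contradiction.
\end{proof}

\section{The pentagon mechanism for two goods}\label{sec:pentagon}

We now turn to our main result.
Until Section~\ref{sec:min}, there are two goods, and $\theta_i=v_{i,1}/v_{i,2}$ is the ratio of agent $i$.

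\begin{theorem}\label{thm:main}
For $m=2$ and every $n\ge6$, there is an efficient and strategyproof mechanism that is not alternately dictatorial.
More precisely, for all but a $6^{-\lfloor(n-1)/5\rfloor}$ fraction of the $n!$ strict orderings of the ratios, and for all ratios with such an ordering, two agents share the goods, and each of them values her bundle at least as much as one entire good.
\end{theorem}

\subsection{Selecting the traders}

Consider five agents labeled by $\mathbb{Z}_5$.
Rank them by decreasing ratio, breaking ties by a fixed order.
Close the ranking into a \emph{circle} by letting the first agent follow the fifth.
We identify sequences that differ by a rotation, so there are $24$ circles, each arising from five rankings.

\begin{definition}\label{def:roles}
Agent $s$ is a \emph{seller} if deleting her leaves the circle $(s+1,s+2,s+4,s+3)$.
Agent $c$ is a \emph{buyer} if deleting her leaves the circle $(c+1,c+3,c+4,c+2)$.
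\end{definition}

The role of an agent depends only on the reports of the other four.
Nevertheless, the roles always fit together.

\begin{lemma}\label{lem:pentagon}
Four of the $24$ circles have neither a seller nor a buyer.
Each of the other twenty has exactly one seller and exactly one buyer, and the buyer comes two places after the seller.
\end{lemma}

\begin{proof}
For $s\in\mathbb{Z}_5$ and $e\in\mathbb{Z}_5\setminus\{0\}$, let
\[
C(s,e)=(s,\;s+e,\;s+2e,\;s+4e,\;s+3e).
\]
Multiplication by $2$ acts as $1\mapsto2\mapsto4\mapsto3\mapsto1$.
Hence $s$ is a seller if and only if the circle is $C(s,e)$ for some $e$.

Multiplication by $3$ acts as $1\mapsto3\mapsto4\mapsto2\mapsto1$.
Hence $c$ is a buyer if and only if the circle is $(c,\,c+d,\,c+3d,\,c+4d,\,c+2d)$ for some $d\ne0$.
The bijective substitution $c=s+2e$, $d=2e$ turns this sequence into $(s+2e,\,s+4e,\,s+3e,\,s,\,s+e)$, a rotation of $C(s,e)$.
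So $c$ is a buyer if and only if the circle is $C(s,e)$ for some $(s,e)$ with $c=s+2e$.

It remains to show that the twenty circles $C(s,e)$ are distinct.
Starting from $s$, the differences between successive entries of $C(s,e)$ are $e,e,2e,4e,2e$.
The first two are the only cyclically consecutive differences that coincide, so the circle determines both $s$ and $e$.
\end{proof}

If there is a seller, the two traders thus occupy one of the following five pairs of ranks.
\begin{equation}\label{eq:ranks}
\begin{array}{l|ccc|cc}
\text{rank of the seller}&1&2&3&4&5\\\hline
\text{rank of the buyer}&3&4&5&1&2
\end{array}
\end{equation}
Whenever the buyer ranks above the seller, the median agent is a third party who ranks between them.

\subsection{Definition and properties}

Let $g=\lfloor(n-1)/5\rfloor$.
Fix disjoint groups $G_1,\dots,G_g$ of five agents, each labeled by $\mathbb{Z}_5$, and an agent $d$ who belongs to none of them.

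\begin{definition}
The \emph{pentagon mechanism} gives everything to $d$ if no group has a seller.
Otherwise, it selects the first group that has one.
Let $s$ and $c$ be the seller and the buyer of this group, and let $p$ be the ratio of its third-ranked member.
\begin{itemize}
\item If $s$ ranks above $c$, then $s$ receives $(1,0)$ and $c$ receives $(0,1)$.
\item If $c$ ranks above $s$, then $s$ receives $(1-\tau,\,p\tau)$ and $c$ receives $(\tau,\,1-p\tau)$, where $\tau=\min(1,1/p)$.
\end{itemize}
All other agents receive nothing.
\end{definition}

In words, the seller starts with good~$1$ and the buyer with good~$2$.
If the buyer ranks higher, each trades towards her critical good at the median price vector $(p,1)$, until one of them runs out of her initial good.

Table~\ref{tab:example} gives an example with $n=6$.
Agent $0$ is the seller whatever she reports, and she effectively faces the posted price $2$.
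Her trading partner changes with each change of her rank.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$\theta_0$&ranking&buyer&bundle of agent $0$&bundle of the buyer\\
\midrule
$5$&$0,2,4,3,1$&$4$&$(1,0)$&$(0,1)$\\
$3.5$&$2,0,4,3,1$&$3$&$(1,0)$&$(0,1)$\\
$2.5$&$2,4,0,3,1$&$1$&$(1,0)$&$(0,1)$\\
$1.5$&$2,4,3,0,1$&$2$&$(1/2,1)$&$(1/2,0)$\\
$0.5$&$2,4,3,1,0$&$4$&$(1/2,1)$&$(1/2,0)$\\
\bottomrule
\end{tabular}
\caption{The pentagon mechanism for $\theta_2=4$, $\theta_4=3$, $\theta_3=2$, and $\theta_1=1$.}
\label{tab:example}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the claims for the pentagon mechanism.
It is well defined by Lemma~\ref{lem:pentagon} and because $\tau\le1$ and $p\tau\le1$.

\emph{Efficiency.}
We apply Lemma~\ref{lem:eff}(a) with $\q=(\pi,1)$.
Good~$1$ is critical for $i$ if $\theta_i\ge\pi$, and good~$2$ is critical if $\theta_i\le\pi$.
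Agents who receive nothing impose no condition.
\begin{itemize}
\item If $d$ receives everything, take $\pi=\theta_d$.
\item If $s$ ranks above $c$, then $\theta_s\ge\theta_c$; take $\pi=\theta_s$.
\item If $c$ ranks above $s$ and $p\le1$, then $\theta_s\le\theta_c$ and $s$ holds only good~$2$; take $\pi=\theta_c$.
\item If $c$ ranks above $s$ and $p>1$, then $\theta_s\le\theta_c$ and $c$ holds only good~$1$; take $\pi=\theta_s$.
\end{itemize}

\emph{Strategyproofness.}
Agents outside the groups have no influence on the outcome.
Let $i\in G_\ell$, and fix all other reports.
These reports determine whether an earlier group has a seller and, by Definition~\ref{def:roles}, whether $i$ is a seller, a buyer, or neither.
If an earlier group has a seller or $i$ has neither role, she receives nothing whatever she reports.
Otherwise, $G_\ell$ is selected whatever she reports, by Lemma~\ref{lem:pentagon}, and two cases remain.

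Suppose that $i$ is the seller.
Let $k$ be the \emph{third}-ranked of the four other members of $G_\ell$, and let $\tau=\min(1,1/\theta_k)$.
Neither depends on the report of $i$.
If $i$ ranks above $k$, her rank is $1$, $2$, or $3$, so by \eqref{eq:ranks} she receives $(1,0)$.
If she ranks below $k$, her rank is $4$ or $5$ and $k$ is the median, so she receives $(1-\tau,\theta_k\tau)$.
At her true ratio, the value of the second bundle minus that of the first is $\tau(\theta_k-\theta_i)$.
A truthful report ranks her above $k$ only if $\theta_i\ge\theta_k$, and below $k$ only if $\theta_i\le\theta_k$.
So it yields a best of the two bundles.

Suppose that $i$ is the buyer.
Now let $k$ be the \emph{second}-ranked of the four other members, and again let $\tau=\min(1,1/\theta_k)$.
If $i$ ranks below $k$, her rank is $3$, $4$, or $5$, so by \eqref{eq:ranks} she receives $(0,1)$.
If she ranks above $k$, her rank is $1$ or $2$ and $k$ is the median, so she receives $(\tau,1-\theta_k\tau)$.
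The value of the second bundle minus that of the first is $\tau(\theta_i-\theta_k)$, so a truthful report is again optimal.

\emph{Sharing.}
If some group has a seller, then both traders receive nonzero bundles.
By the two cases above, the seller weakly prefers her bundle to $(1,0)$, and the buyer weakly prefers hers to $(0,1)$.
Under a uniformly random strict ordering of the agents, the circles of the $g$ groups are independent and uniformly distributed.
By Lemma~\ref{lem:pentagon}, the probability that no group has a seller is $(4/24)^g=6^{-g}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} becomes false if we also demand group-strategyproofness (Theorem~\ref{thm:gsp}), continuity \citep{Ju04}, or equal treatment of equals \citep{ChTh23}.
The first failure is visible in Table~\ref{tab:example}: by reporting $3.5$ instead of $5$, agent $0$ passes good~$2$ to agent~$3$ at no cost to herself.
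\end{remark}

\begin{remark}
Reading fractions as probabilities, we obtain a lottery mechanism for two indivisible goods that is ex ante efficient and truthful in expectation.
The fractions are indispensable.
Suppose that an efficient and strategyproof mechanism for $m=2$ never splits a good, and that somebody shares at some profile.
A sharing agent receives exactly one good.
By Lemmas~\ref{lem:eff}(b) and~\ref{lem:sp}(a), she can secure good~$1$ by reporting the largest ratio, so she receives good~$1$ whenever her ratio is~$2$.
Now let sharing agents switch to ratio $2$, one at a time.
After at most $n$ steps, both sharing agents have ratio $2$ and both receive good~$1$, which is impossible.
\end{remark}

\subsection{Minimality}\label{sec:min}

It is natural to ask whether a smaller group could replace the pentagon.
Call a mechanism \emph{bilateral} if at most two agents receive nonzero bundles at each profile, and call an agent a \emph{potential trader} if she shares at some profile.
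For $n=6$, the pentagon mechanism is bilateral and has exactly five potential traders.
This number is optimal, regardless of how many further agents and goods are available.

\begin{theorem}\label{thm:min}
For all $n,m\ge2$, an efficient, strategyproof, and bilateral mechanism is either alternately dictatorial or has at least five potential traders.
\end{theorem}

The proof is in Appendix~\ref{app:min}.
It leads the sharing agents to key profiles at which only their ranking determines who shares.
It then shows that, with at most four agents, an agent at whose ratio a trade is triggered cannot affect the terms of that trade, which contradicts strategyproofness.

\section{Conclusion}

With linear preferences, efficiency and strategyproofness do not force the winner-takes-all outcome that the two-agent case suggests.
A median price, combined with an impartial choice of the traders, lets two agents share two goods for almost all orderings of the ratios as the number of agents grows.
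This possibility disappears under group-strategyproofness, and for bilateral mechanisms it requires five potential traders.

Our construction refutes the general statement, but it does not characterize the efficient and strategyproof mechanisms.
We leave the following questions open.
\begin{itemize}
\item Is every efficient and strategyproof mechanism alternately dictatorial when there are three or more goods?
\item Is there such a mechanism under which two or more agents share at \emph{every} profile?
\item Can three agents ever share at the same profile? And what happens for $3\le n\le5$, where Theorem~\ref{thm:min} only covers bilateral mechanisms with $n\le4$?
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:min}}\label{app:min}

Let $f$ be efficient, strategyproof, and bilateral, and let $X$ be its set of potential traders.
Assume for contradiction that $1\le|X|\le4$, and fix a profile $P^0$ at which somebody shares.
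For $S\subseteq X$ and distinct positive integers $\theta=(\theta_i)_{i\in S}$, let $P^\theta$ arise from $P^0$ by letting each $i\in S$ report ratio $\theta_i$.
The \emph{ranking} of $\theta$ lists $S$ by decreasing ratio.

\subsection{Key profiles}

We first remove the dependence on numerical values, in a way familiar from distributed computing \citep{NaSt95}.
We use the theorem of \citet{Ram30}: if the $k$-element subsets of an infinite set are colored with finitely many colors, then there is an infinite subset all of whose $k$-element subsets have the same color.

For nonempty $S\subseteq X$, a set of $|S|$ integers and a ranking of $S$ together determine a vector~$\theta$.
Color each such set by the function that maps each ranking to the set of agents who share at $P^\theta$.
Applying Ramsey's theorem once for each $S$, we obtain an infinite set $Z=\{z_1<z_2<\cdots\}$ with the following property.
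For $\theta$ with values in $Z$, the set of agents who share at $P^\theta$ depends only on $S$ and the ranking of $\theta$.
From now on, all ratios are distinct elements of $Z$.

Fix an inclusion-maximal $S\subseteq X$ such that somebody shares at some $P^\theta$ with $\theta\in Z^S$.
Such a set exists because $S=\emptyset$ qualifies.
No agent outside $S$ shares at any $P^\theta$ with $\theta\in Z^S$.
Indeed, she would belong to $X$ and, by Lemma~\ref{lem:sp}(a), would still share after reporting an unused ratio from $Z$, contradicting maximality.

Call a ranking of $S$ \emph{live} if somebody shares at it.
Since $f$ is bilateral, exactly two members of $S$ share at a live ranking, so $2\le|S|\le4$.
We call the higher-ranked of them \emph{upper} and the other \emph{lower}.
By Lemma~\ref{lem:sp}(a), a sharing agent still shares after moving to any other position in the ranking.

The summaries of the two sharing agents sum to $(1,1)$.
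By Lemma~\ref{lem:eff}(b), that of the upper agent is high and that of the lower agent is low.
Let $y(\theta)$ be the summary of the upper agent at $P^\theta$.
A change of ratio by a sharing agent is a \emph{safe move} if she stays upper or stays lower.
Whether a move is safe depends only on the two rankings involved.
By Lemma~\ref{lem:sp}(b), a safe move preserves the summary of the mover, and hence preserves $y$.

\subsection{Two lemmas}

Say that agent $k\in S$ is \emph{reachable} from a live ranking if at most two safe moves lead to a ranking at which $k$ shares.
Let $Z'=\{z_4,z_8,z_{12},\dots\}$.

\begin{lemma}\label{lem:reach}
Let $k$ be reachable from $\sigma$.
If $\theta$ and $\theta'$ have values in $Z'$, both have ranking $\sigma$, and differ only in the ratio of $k$, then $y(\theta)=y(\theta')$.
\end{lemma}

\begin{proof}
Take a shortest sequence of safe moves after which $k$ shares; $k$ is not among the movers.
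Perform these moves on both $\theta$ and $\theta'$, giving each mover the same new ratio in both, chosen outside the interval between $\theta_k$ and $\theta'_k$.
There is room for this: the first move can use some $z_j$ with $j\equiv2\pmod4$, and the second some $z_j$ with $j$ odd.
The resulting vectors have the same ranking, at which $k$ shares, and they differ only in the ratio of $k$.
So they are linked by one more safe move, and none of these moves changes $y$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $i$ rank directly above $k$ in a live ranking $\sigma$, and let $\sigma'$ arise by swapping them.
If $i$ is upper in $\sigma$ and lower in $\sigma'$, then $k$ is not reachable from both $\sigma$ and $\sigma'$.
\end{lemma}

\begin{proof}
Suppose she is.
Choose $t_1<\dots<t_6$ in $Z'$, together with ratios in $Z'\setminus[t_1,t_6]$ for the members of $S\setminus\{i,k\}$, so that the ranking is $\sigma$ or $\sigma'$ whenever the ratios of $i$ and $k$ are among $t_1,\dots,t_6$.
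Write $[\alpha,\beta]$ for the profile in which $i$ reports $\alpha$ and $k$ reports $\beta$.

By Lemma~\ref{lem:reach} for $\sigma$, agent $i$ obtains the same high summary $y$ at $[t_6,t_2]$ and $[t_6,t_5]$.
By Lemma~\ref{lem:reach} for $\sigma'$, she obtains the same low summary $y'$ at $[t_1,t_2]$ and $[t_1,t_5]$.
Safe moves of $i$ show that she also obtains $y$ at $[t_3,t_2]$ and $y'$ at $[t_4,t_5]$.

Let $\Delta(\alpha)$ be the value of $y$ minus the value of $y'$ at ratio $\alpha$, which is an affine function of $\alpha$.
When $k$ reports $t_2$, strategyproofness for $i$ gives $\Delta(t_1)\le0\le\Delta(t_3)$.
When $k$ reports $t_5$, it gives $\Delta(t_4)\le0$.
Since $t_1<t_3<t_4$, the function $\Delta$ vanishes identically, so $y=y'$.
But the summary of a sharing agent cannot be both high and low.
\end{proof}

\subsection{Completing the proof}

The two sharing agents are never adjacent in a live ranking.
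Indeed, swapping them would be a move of either one, so both would still share afterwards, contradicting Lemma~\ref{lem:swap}.

A sharing agent can always move to the second position, and for $|S|\le3$ this position is adjacent to all others.
Hence $|S|=4$.
Moreover, an agent who shares in the second position is upper, with her partner in the fourth position.
An agent who shares in the third position is lower, with her partner in the first position.

Take a ranking $\sigma=(h,i,k,l)$ at which $i$ shares, and let $\sigma'=(h,k,i,l)$.
Then $i$ is upper in $\sigma$ and lower in $\sigma'$.
With the sharing agents underlined, consider the sequences
\begin{align*}
\sigma=(h,\underline{i},k,\underline{l})&\;\longrightarrow\;(\underline{h},i,\underline{l},k)\;\longrightarrow\;(i,\underline{h},l,\underline{k}),\\
\sigma'=(\underline{h},k,\underline{i},l)&\;\longrightarrow\;(k,\underline{h},i,\underline{l})\;\longrightarrow\;(\underline{k},h,\underline{l},i).
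\end{align*}
In each step, either $l$ moves from the fourth to the third position and stays lower, or $h$ moves from the first to the second position and stays upper.
So all four moves are safe, and $k$ is reachable from both $\sigma$ and $\sigma'$.
This contradicts Lemma~\ref{lem:swap}.\qed

\end{document}
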